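\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{algorithm,algorithmic,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OOM}{\mathcal{O}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\hX}{\widehat X}
\newcommand{\iu}{\mathrm{i}}
\DeclareMathOperator{\real}{Re}

\title{The numerical stability of scaling and squaring\\ for the matrix exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scaling and squaring is the standard method for computing the matrix exponential, and it underlies fast algorithms for Toeplitz matrices. It is forward stable for normal matrices. For a general matrix it has long been unclear whether a loss of accuracy is to be blamed on the method or on the problem. We answer this question. Let $1/K$ be the largest relative size of perturbations of $A$ that change $\exp(A)$ by no more than its norm, and let $u$ be the unit roundoff. We prove that the relative error is at most $uK^4$, up to a factor polynomial in the order of $A$ and logarithmic in its norm. The \emph{exponent four is attained} in floating point arithmetic with rounding to nearest. The usual condition number cannot take the place of $K$. The method is \emph{not forward stable}, even for $4\times4$ matrices, and in $p$-bit arithmetic it returns no correct digit for a matrix whose order, norm and condition number are polynomial in $p$. On the other hand, a fivefold increase of the precision makes it as accurate as a backward stable algorithm. As an application, we bound the error of generator based squaring for arbitrary Toeplitz matrices.
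\end{abstract}

\section{Introduction}

Let $A$ be an $n\times n$ matrix and consider the sequence
\begin{equation}\label{eq:sas}
 X_0=\exp(2^{-s}A),\qquad X_k=X_{k-1}^2,\quad k=1,\dots,s,
\end{equation}
which ends in $X_s=\exp(A)$. The scaling and squaring method~\cite{AlMohy2009,Higham2009,Ward1977} replaces $X_0$ by a Taylor or Pad\'e approximant and carries out the squarings in floating point arithmetic. In this work, we determine how much accuracy can be lost in this process when no assumption is made on $A$.

The difficulty is known as the \emph{hump}: for a nonnormal matrix, the intermediate matrices $X_k$ can be much larger than the result, and so can their rounding errors. Moler and Van Loan~\cite{Moler1978} asked in 1978 whether the failures of the method come from the sensitivity of the problem or from an instability of the algorithm. Forward stability is known for normal and for essentially nonnegative matrices~\cite{Arioli1996,Guttel2016,Higham2009}. The general bound in~\cite[Sec.~10.3]{Higham2008} contains the product of all the norms $\norm{X_k}$, and its relation to the conditioning of $\exp(A)$ is left there as an open problem. Experiments in~\cite{AlMohy2009} indicate that the error can exceed what the condition number predicts. We are aware neither of a proof of instability nor of a general bound in terms of the sensitivity of the problem.

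The same gap appears for structured matrices. Kressner and Luce~\cite{Kressner2018} run~\eqref{eq:sas}on displacement generators to obtain the exponential of a Toeplitz matrix in quadratic time. Their bounds for the squaring phase involve the condition number of an eigenvector basis, which can be exponentially large. They point to highly nonnormal matrices and to forward stability as unresolved issues.

One way around the hump is to perturb $A$ and diagonalize it~\cite{Davies2007}. This can be made rigorous by random perturbations~\cite{Banks2023}; see~\cite{Colbrook2026a,Colbrook2026b} for recent work on deterministic regularization and on the precision needed for eigenvalue computations. These results say nothing about the iteration~\eqref{eq:sas} applied to $A$ itself.

Our approach differs from earlier analyses in that it measures sensitivity by \emph{finite} perturbations. We compare the usual condition number $\kappa$ with the number $K\ge\kappa$ for which $1/K$ is the relative size of the perturbations that destroy the leading digit of $\exp(A)$. A backward stable algorithm has an error of order at most $uK$. We show that scaling and squaring has an error of order at most $uK^4$ (Theorem~\ref{thm:upper}) and that the exponent cannot be lowered (Theorem~\ref{thm:lower}). We also show that no power of $\kappa$ yields a valid bound with constants polynomial in $n$ and $\norm A$ (Corollary~\ref{cor:lower}). The lower bounds concern the errors actually committed under rounding to nearest, for every order of summation. Thus the method is unstable, but a constant factor in the number of digits always makes up for this (Corollary~\ref{cor:five}).

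The upper bound follows the distance of the iterates to the matrices with an eigenvalue on the unit circle. That such a distance does not decrease under squaring is known from the analysis of inverse free spectral division~\cite{Bai1997,Malyshev1993}. Pseudospectra were used by Higham and Knight~\cite{Higham1995} to study powers computed by repeated multiplication, and their relation to the hump is classical~\cite{Trefethen2005}. The lower bound rests on an aliasing effect: rapid oscillation protects $\exp(A)$ against perturbations of $A$, but it is invisible at the times $2^{-k}$ at which rounding errors enter.

\section{Condition numbers and rounding errors}

In this section, we fix the measures of sensitivity and the models of computation. Throughout, $\norm\cdot$ is the spectral norm and $\norm A\ge1$. We write $t_k=2^{k-s}$ and $m_k=2^{s-k}$, so that $X_k=e^{t_kA}$ and $X_k^{m_k}=e^A$.

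\subsection{Two condition numbers}

A backward error of relative size $\delta$ guarantees the forward error
\[
 \omega_A(\delta):=\max\Big\{\frac{\norm{e^{A+E}-e^A}}{\norm{e^A}}:\ E\in\C^{n\times n},\ \norm E\le\delta\norm A\Big\}.
\]

\begin{definition}
The \emph{condition number} and the \emph{nonlinear condition number} of the exponential at $A$ are
\[
 \kappa(A):=\lim_{\delta\to0}\frac{\omega_A(\delta)}{\delta},\qquad
 K(A):=\frac1{\max\{\delta:\omega_A(\delta)\le1\}}.
\]
\end{definition}

A method is called \emph{forward stable} if its relative error is bounded by a modest multiple of $\kappa(A)u$, the multiple depending only on $n$. We will use the standard perturbation bound~\cite{VanLoan1977}: if $\norm{e^{tB}}\le Me^{\beta t}$ for $t\ge0$, then
\begin{equation}\label{eq:dyson}
 \norm{e^{t(B+E)}-e^{tB}}\le Me^{\beta t}\big(e^{M\norm Et}-1\big).
\end{equation}

\begin{lemma}\label{lem:cond}
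We have $\omega_A(\delta)\ge e^{\delta\norm A}-1$, with equality for normal $A$. Moreover, $\omega_A(\delta)\le K(A)\delta$ for $\delta\le1/K(A)$. In particular, $\norm A\le\kappa(A)\le K(A)$.
\end{lemma}
\begin{proof}
The choice $E=\delta\norm AI$ gives the first inequality, and~\eqref{eq:dyson} with $M=1$ gives equality for normal $A$. The second inequality is the Schwarz lemma for $z\mapsto e^{A+zE}-e^A$ with $\norm E=\norm A/K(A)$.
\end{proof}

For normal matrices, $\kappa$ and $K$ thus agree up to the factor $\log2$. We will see that they can be exponentially far apart in general.

\subsection{Models of the computation}

The upper bounds need very little information on the arithmetic.

\begin{definition}
Matrices $\hX_0,\dots,\hX_s$ form an \emph{$\eta$-accurate run} for $A$ if
\begin{equation}\label{eq:run}
\begin{aligned}
 \hX_0&=X_0+\Delta_0, & \norm{\Delta_0}&\le\eta\norm{X_0},\\
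 \hX_k&=\hX_{k-1}^2+\Delta_k, & \norm{\Delta_k}&\le\eta\norm{\hX_{k-1}}^2,\qquad k=1,\dots,s.
\end{aligned}
\end{equation}
The \emph{error} of the run is $\norm{\hX_s-e^A}/\norm{e^A}$.
\end{definition}

Here $\Delta_0$ contains both the approximation error and the rounding errors of the first phase. For every $k_0$ we have the telescoping identity
\begin{equation}\label{eq:tele}
 \hX_s-\hX_{k_0}^{m_{k_0}}=\sum_{k>k_0}\Big(\hX_k^{m_k}-(\hX_{k-1}^2)^{m_k}\Big).
\end{equation}

The lower bounds refer to a specific arithmetic. A \emph{floating point number} is a number $M2^j$ with $M,j\in\Z$ and $|M|<2^p$. We set $u=2^{-p}$ and disregard overflow and underflow. In a \emph{floating point run}, the matrices $\hX_k$ have such entries, and each entry of $\hX_k$, $k\ge1$, is obtained by rounding the $n$ products and adding them in an arbitrary order. Every operation is rounded to nearest. If $nu\le1/2$, the second line of~\eqref{eq:run} then holds with $\eta=2n^2u$; see~\cite[Sec.~3.5]{Higham2002}. We need three elementary facts.
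\begin{itemize}
\item[(F1)] If $\lambda$ is a power of two, every floating point number of modulus at least $\lambda/u$ lies in $\lambda\Z$.
\item[(F2)] If $\lambda$ is a power of two, rounding maps $\lambda\Z$ into itself.
\item[(F3)] If $S$ is a floating point number, the rounded value of $S+t$ differs from $S$ by at most $2|t|$.
\end{itemize}

\section{Bounds on the error of scaling and squaring}\label{sec:upper}

The norm of a matrix is a poor quantity to follow through the squaring phase, because estimates of it deteriorate at every step. We use a quantity that does not.

\subsection{The distance to instability under squaring}

For $X\in\C^{n\times n}$, let
\[
 d(X):=\min_{|z|\ge1}\sigma_{\min}(zI-X).
\]
This number is positive if and only if the spectral radius of $X$ is less than one.

\begin{lemma}\label{lem:dist}
Let $d(X)>0$ and $d(Y)>0$. Then
\[
 d(X+\Delta)\ge d(X)-\norm\Delta,\qquad d(X^2)\ge d(X),
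\]
and for every integer $m\ge0$,
\[
 \norm{X^m}\le\frac1{d(X)},\qquad \norm{X^m-Y^m}\le\frac{\norm{X-Y}}{d(X)\,d(Y)}.
\]
\end{lemma}
\begin{proof}
The first inequality is clear. The second follows from
\[
 (z^2I-X^2)^{-1}=\frac1{2z}\Big((zI-X)^{-1}+(zI+X)^{-1}\Big).
\]
The last two follow from $X^m=\frac1{2\pi\iu}\oint_{|z|=1}z^m(zI-X)^{-1}\,\mathrm dz$ and the resolvent identity.
\end{proof}

Let $\alpha_\varepsilon(A)$ denote the pseudospectral abscissa, that is, the largest real part of an eigenvalue of $A+E$ with $\norm E\le\varepsilon$.

\begin{lemma}\label{lem:start}
Let $0<\varepsilon\le\norm A$, $B=A-\alpha_\varepsilon(A)I$, and $2^s\le\sigma\norm A$ with $\sigma\ge1$. Then
\[
 d\big(e^{2^{-s}B}\big)\ge\frac1\Gamma,\qquad\text{where }\Gamma:=\frac{36\,\sigma\norm A}{\varepsilon}.
\]
\end{lemma}
\begin{proof}
We have $\norm B\le3\norm A$, the eigenvalues of $B$ have negative real part, and $\sigma_{\min}(\zeta I-B)\ge\varepsilon$ for $\real\zeta\ge0$. Let $s'\ge s$ be the smallest integer with $2^{s'}\ge3\norm A$, and put $\tau=2^{-s'}$. Then $\tau\norm B\le1$ and $1/\tau\le6\sigma\norm A$.

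For $z=e^{\iu\varphi}$ with $|\varphi|\le\pi$, the matrix $W=\tau B-\iu\varphi I$ satisfies $\norm W\le r:=1+\pi$ and $\norm{W^{-1}}\le1/(\tau\varepsilon)$. Moreover,
\[
 (e^{\tau B}-zI)^{-1}=z^{-1}W^{-1}\psi(W),\qquad \psi(w)=\frac w{e^w-1}.
\]
The Taylor series of $\psi$ has radius of convergence $2\pi$. Summing the moduli of its terms gives $\norm{\psi(W)}\le2+\frac r2-\frac r2\cot\frac r2<6$. By the maximum principle on $|z|\ge1$, we obtain $d(e^{\tau B})\ge\tau\varepsilon/6\ge1/\Gamma$. Now square $s'-s$ times and use Lemma~\ref{lem:dist}.
\end{proof}

\subsection{The forward error}

\begin{theorem}\label{thm:pseudo}
Under the assumptions of Lemma~\ref{lem:start}, every $\eta$-accurate run with $8(s+1)\eta\Gamma^3\le1$ satisfies
\[
 \norm{\hX_s-e^A}\le16(s+1)\,\eta\,\Gamma^4e^{\alpha_\varepsilon(A)}.
\]
\end{theorem}
\begin{proof}
Multiplying $X_k$, $\hX_k$ and $\Delta_k$ by $e^{-\alpha_\varepsilon(A)t_k}$ preserves~\eqref{eq:run}. After this scaling, $d(X_0)\ge1/\Gamma$. We claim that
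\[
 \norm{\Delta_k}\le4\eta\Gamma^2,\qquad d(\hX_k)\ge\frac1\Gamma-4(k+1)\eta\Gamma^2\ge\frac1{2\Gamma},\qquad k=0,\dots,s.
\]
For $k=0$ this follows from $\norm{X_0}\le\Gamma$. If it holds for $k-1$, then Lemma~\ref{lem:dist} gives $\norm{\hX_{k-1}}\le2\Gamma$. Hence $\norm{\Delta_k}\le4\eta\Gamma^2$, and $d(\hX_k)\ge d(\hX_{k-1})-\norm{\Delta_k}$ proves the claim.

By~\eqref{eq:tele}, $\hX_s-X_s$ is the sum of $\hX_0^{m_0}-X_0^{m_0}$ and the $s$ differences $\hX_k^{m_k}-(\hX_{k-1}^2)^{m_k}$. By Lemma~\ref{lem:dist}, each of these has norm at most $4\Gamma^2\cdot4\eta\Gamma^2$.
\end{proof}

The following theorem is the main result of this section. It replaces the pseudospectrum by the sensitivity of the quantity being computed.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ with the following property. If $2^s\le\sigma\norm A$ with $\sigma\ge1$, then the error of every $\eta$-accurate run is at most
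\begin{equation}\label{eq:upper}
 C(s+1)\,\sigma^4\,\eta\,K(A)^4,
\end{equation}
provided that this number does not exceed one.
\end{theorem}
\begin{proof}
Take $\varepsilon=\norm A/K(A)\le\norm A$, so that $\Gamma=36\sigma K(A)$. Some matrix $A+E$ with $\norm E\le\varepsilon$ has an eigenvalue of real part $\alpha_\varepsilon(A)$. Therefore
\begin{equation}\label{eq:abscissa}
 e^{\alpha_\varepsilon(A)}\le\norm{e^{A+E}}\le2\norm{e^A}
\end{equation}
by the definition of $K(A)$. Theorem~\ref{thm:pseudo} gives the result with $C=32\cdot36^4$.
\end{proof}

The usual scaling rules have $\sigma=\OOM(\sqrt n)$ and hence $s=\OOM(\log(2n\norm A))$.

\begin{remark}\label{rem:three}
If the stronger bound $\norm{\Delta_k}\le\eta\norm{\hX_{k-1}^2}$ holds for $k\ge1$, then the proof of Theorem~\ref{thm:pseudo} goes through with $\norm{\Delta_k}\le2\eta\Gamma$, under the condition $4(s+1)\eta\Gamma^2\le1$. The bound~\eqref{eq:upper} becomes $C(s+1)\sigma^3\eta K(A)^3$. This applies, for example, when inner products are accumulated exactly and rounded once.
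\end{remark}

\section{Instability in floating point arithmetic}\label{sec:lower}

One may wonder whether $K(A)^4$ in~\eqref{eq:upper} could be replaced by $\kappa(A)$, or at least by a lower power of $K(A)$. We show that neither is possible. In this section, $R=\big[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\big]$ is the generator of plane rotations.

\subsection{Matrices of order four}

The first result shows the mechanism in its simplest form. A hump need not affect the condition number, and cancellation on its far side forces the computed matrix onto a coarse grid.

\begin{theorem}\label{thm:four}
There is an absolute constant $c>0$ such that the following holds for every sufficiently large $b$. There are real $4\times4$ floating point matrices $A=A(u)$ such that, for all sufficiently small $u$, we have $\kappa(A)\le b/c$, while every floating point run with a fixed $s\ge3$ and $\norm{\Delta_0}=\OOM(u)$ has error at least $cb^{3/2}u$.
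\end{theorem}
\begin{proof}
We fix $b$ and let $u\to0$. Constants in $\OOM_b$ may depend on $b$, on $s$ and on the first phase; all others are absolute. Let $\lambda$ be the largest power of two not exceeding $ub^{3/2}/2048$. Define $\gamma$ by $e^{\gamma/4}=1+\lambda/8$, choose $\Omega\in8\pi\Z\cap[4b,5b]$, and set
\[
 J=\begin{bmatrix}-2\log b&b\\0&-2\log b\end{bmatrix},\qquad A_0=J\oplus(\gamma I+\Omega R).
\]
Let $Q=[q_1,q_2,q_3,q_4]$ be an orthogonal matrix with entries $\pm1/2$, and let $A$ be obtained by rounding $QA_0Q^T$.

We first bound the Fr\'echet derivative $L(E)=\int_0^1e^{tA_0}Ee^{(1-t)A_0}\,\mathrm dt$. On the two diagonal blocks it has norm $\OOM(1)$, because $\norm{e^{tJ}}\le(1+b)b^{-2t}$ for $0\le t\le1$. After a unitary diagonalization of $R$, it acts on the off-diagonal blocks through multiplication by $(J-\zeta I)^{-1}(e^J-e^\zeta I)$ with $\zeta=\gamma\pm\iu\Omega$. These matrices have norm $\OOM(1/b)$. Since $\norm{e^{A_0}}\to1$, we conclude that $\kappa(A)=\OOM(b)$ and
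\begin{equation}\label{eq:inputround}
 \norm{e^A-Qe^{A_0}Q^T}=\OOM(ub)+\OOM_b(u^2).
\end{equation}

At time $1/8$, the computed matrix is $\frac18b^{3/4}q_1q_2^T+\OOM(1)$. All products formed in squaring it therefore have modulus at least $b^{3/2}/2048$, also after rounding. By (F1) and (F2), the entries of the computed matrix $Y$ at time $1/4$ lie in $\lambda\Z$, and so $q_3^TYq_3\in\frac\lambda4\Z$. On the other hand, $q_3$ is a left and right eigenvector of $X=Qe^{A_0/4}Q^T$ for the eigenvalue $1+\lambda/8$. Hence
\[
 |q_3^T(Y-X)q_3|\ge\lambda/8,\qquad \norm{Y-X}=\OOM_b(u).
\]
Since $\norm X=\OOM(b^{1/2})$ and $\norm{X^2}=\OOM(1)$, the last two squarings commit errors of size $\OOM(ub)$ and $\OOM(u)$. Expanding to first order,
\[
 q_3^T(\hX_s-X^4)q_3=4\,q_3^T(Y-X)q_3+\OOM(ub)+\OOM_b(u^2).
\]
The first term has modulus at least $\lambda/2\ge ub^{3/2}/8192$. Together with~\eqref{eq:inputround}, this proves the claim.
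\end{proof}

Thus the ratio of the error to $\kappa(A)u$ is unbounded for $n=4$, and the method is not forward stable. The matrices in the proof satisfy $\kappa(A)=\OOM(\norm A)$, so they are as well conditioned as normal matrices.

\subsection{Sharpness of the exponent}

\begin{theorem}\label{thm:lower}
For every $c_0$ there is $c$ such that the following holds for all sufficiently large $p$. Let
\[
 1\le H'\le H,\qquad H\ge p^c,\qquad uH^3\le p^{-c}.
\]
Then there is a real floating point matrix $A$, of order and norm at most $p^7$ and of spectral radius at least $p^6$, such that
\begin{itemize}
\item[(i)] $\omega_A(\delta)\le p^cH'\delta$ for $\delta\le(p^cH)^{-1}$; in particular, $\kappa(A)\le p^cH'$ and $K(A)\le p^cH$;
\item[(ii)] every floating point run with $2p\le2^s\le p^{c_0}$ and $\norm{\Delta_0}\le p^{c_0}u\norm{X_0}$ has error at least $p^{-c}\,uH^3H'$.
\end{itemize}
\end{theorem}

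For a suitable $c_0$, the condition on $s$ is met by the scaling rules of~\cite{AlMohy2009,Higham2009}, which choose $2^s$ between fixed multiples of the spectral radius and of $\norm A_1$. The first phase is arbitrary as long as it is accurate.

\begin{corollary}\label{cor:lower}
For all large $p$, there are matrices of order and norm at most $p^7$ on which every run as in Theorem~\ref{thm:lower}(ii) has error at least one, and which satisfy either one of the following:
\begin{itemize}
\item[(a)] $\omega_A(\delta)\le p^{3c}\delta$ for all $\delta\le u^{1/2}$, and in particular $\kappa(A)\le p^{3c}$;
\item[(b)] $uK(A)^4\le p^{5c}$.
\end{itemize}
Consequently, there is no error bound of the form $P(n,\norm A,s)\,u\,\kappa(A)^\beta$ with a polynomial $P$, whatever the exponent $\beta$, and none of the form $P(n,\norm A,s)\,u\,K(A)^\beta$ with $\beta<4$.
\end{corollary}
\begin{proof}
For (a), take $H=(p^cu)^{-1/3}$ and $H'=p^{2c}$. For (b), take $H=H'=(p^c/u)^{1/4}$. In either case, the bounds in question would tend to zero as $p\to\infty$.
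\end{proof}

In case (a), a backward stable algorithm loses only $\OOM(\log p)$ of the $p$ bits.

The proof of Theorem~\ref{thm:lower} takes up the next three subsections. There, $f\lesssim g$ means that $f\le g$ up to a power of $p$ whose exponent depends on $c_0$ only. The constant $c$ is chosen at the very end, so large that $H^{-1/2}$ and
\[
 \theta:=uH^3
\]
are negligible in comparison with all these powers.

\subsection{A matrix with four humps}

Let $\nu$ be the power of two with $p\le\nu<2p$, and set
\[
 \tau=1/\nu,\qquad b=16\nu^6,\qquad G=\log H,\qquad h=\log H'.
\]
Note that $0\le h\le G\le\nu$. For $\ell\in\tau\Z\cap(0,1]$ and $0\le g\le\nu^2$, put $m=b\ell$ and consider the bidiagonal Toeplitz matrix
\[
 J(\ell,g)=(g-b)I+bN,\qquad Ne_0=0,\quad Ne_j=e_{j-1},
\]
on the space with basis $e_0,\dots,e_m$. Its exponential is
\[
 e^{tJ(\ell,g)}=e^{gt}\sum_{j=0}^m\pi_j(bt)N^j,\qquad \pi_j(x)=e^{-x}\frac{x^j}{j!}.
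\]
It grows at rate $g$ until time $\ell$ and then collapses.

\begin{lemma}\label{lem:chain}
For $J=J(\ell,g)$ and $t\ge0$, we have
\begin{itemize}
\item[(a)] $\norm{e^{tJ}}\le e^{gt}$ and $e_0^Te^{\ell J}e_m\ge e^{g\ell}/(e\sqrt m)$;
\item[(b)] $\norm{e^{tJ}}\le\exp\big(\gamma\ell+(g-\gamma+\frac12)t\big)$ for $0\le\gamma\le4\nu^3$;
\item[(c)] $\norm{e^{tJ}}\le2e^{g\ell}$, and $\norm{e^{tJ}}\le1$ for $t\ge\ell+\tau$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from $\sum_j\pi_j=1$ and Stirling's bound $\pi_m(m)\ge1/(e\sqrt m)$. For (b), we estimate
\[
 \sum_{j\le m}\pi_j(bt)\le e^{\gamma m/b}\sum_{j\ge0}\pi_j(bt)e^{-\gamma j/b}
 =\exp\big(\gamma\ell+bt(e^{-\gamma/b}-1)\big)
\]
and use $b(e^{-\gamma/b}-1)\le-\gamma+\gamma^2/(2b)\le-\gamma+\frac12$. The first bound in (c) is (b) with $\gamma=g+\frac12$. The second is (b) with $\gamma=2(g+1)\nu$, because $t-\ell\ge t\tau/2$ for $t\ge\ell+\tau$.
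\end{proof}

Choose $\Omega\in2\pi\nu\Z\cap[10b,11b]$ and define
\begin{gather*}
 J_1=J(2\tau,G\nu/2),\qquad J_2=J_3=J(\tau,G\nu),\qquad J_4=J(1-4\tau,h),\\
 B_4=(J_4\oplus0)\otimes I_2+I\otimes\Omega R,\qquad A_0=J_1\oplus J_2\oplus J_3\oplus B_4,
\end{gather*}
where $0$ is a $1\times1$ block. We denote the four corresponding coordinate subspaces by $V_1,\dots,V_4$. The order of $A_0$ is at most $2b$, and $\norm{A_0}\le13b$. We have $e^{tB_4}=(e^{tJ_4}\oplus1)\otimes e^{t\Omega R}$, and the last factor is the identity for $t\in\tau\Z$. Lemma~\ref{lem:chain} gives
\begin{equation}\label{eq:profile}
 \norm{e^{tA_0}}\le\min\{H^{t/\tau},2H\},\qquad \norm{e^{tB_4}}\le\min\{e^{ht},2H'\},\qquad \norm{e^{A_0}}=1.
\end{equation}

The blocks have the following roles. The humps of $J_2$ and $J_3$ at time $\tau$ produce a rounding error of size $uH^2$. Later squarings multiply this error by the hump of $J_1$ from the left and by the hump of $B_4$ from the right. A perturbation of $A_0$ cannot use this route, because of the rotation in $B_4$. The next lemma makes this last statement precise.

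\begin{lemma}\label{lem:wellcond}
There is an absolute constant $c'>0$ such that $E\mapsto e^{A_0+E}$ has Lipschitz constant $\OOM(H')$ on the ball $\norm E\le c'/H$. On this ball, $A_0+E$ has spectral radius at least $5b$.
\end{lemma}
\begin{proof}
Let $B=J_1\oplus J_2\oplus J_3$, and let $P_0$ be the orthogonal projector onto $V_1\oplus V_2\oplus V_3$. We have $\norm B\le2b$, and $B_4$ is within $2b$ of a normal matrix with eigenvalues $\pm\iu\Omega$. Hence $\norm{(zI-A_0)^{-1}}\le1/(3b)$ for $|z|=5b$. For $\norm E\le1$, the spectral projector $P$ of $A_0+E$ for the disc $|z|<5b$ therefore satisfies $\norm{P-P_0}\le\norm E/b$. In particular $P\ne I$, which proves the last claim.

The matrix $S=I+(P-P_0)(2P_0-I)$ satisfies $PS=SP_0$ and $\norm{S-I}\le\norm E/b$. It follows that
\[
 S^{-1}(A_0+E)S=(B+E')\oplus(B_4+E''),\qquad \norm{E'},\norm{E''}=\OOM(\norm E).
\]
Lemma~\ref{lem:chain}(b) with $\gamma=g+2G+\frac12$ gives $\norm{e^{tB}}\le e^5He^{-2Gt}$. By~\eqref{eq:dyson}, we obtain $\norm{e^{B+E'}-e^B}=\OOM(\norm{E'})$ as long as $e^5H\norm{E'}\le1$. Likewise, $\norm{e^{B_4+E''}-e^{B_4}}=\OOM(H'\norm{E''})$. Transforming back, we find $\norm{e^{A_0+E}-e^{A_0}}=\OOM(H'\norm E)$ on a ball of radius $2c'/H$. Cauchy's estimate gives the Lipschitz bound on the ball of half this radius.
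\end{proof}

\subsection{Amplification of a single error}

Since $2^s\ge2p>\nu$, there is an index $k_*\ge1$ with $t_{k_*}=2\tau$. Let $w\in V_1$ be the first basis vector of the block $J_1$. Let $v\in V_4$ be the last basis vector of the block $J_4$, tensored with a coordinate vector of $\mathbb R^2$. Define unit vectors $y\in V_1$ and $x\in V_4$ and positive numbers $H_1,H_4$ by
\[
 w^Te^{2\tau A_0}=H_1y^T,\qquad e^{(1-4\tau)A_0}v=H_4x.
\]
By Lemma~\ref{lem:chain}(a), we have $H_1\gtrsim H$ and $H_4\gtrsim H'$.

\begin{lemma}\label{lem:amplify}
Let $Y_{k_*}=e^{2\tau A_0}+F$ with $\norm F\lesssim uH^2$, and let $Y_k=Y_{k-1}^2+\Delta_k$ with $\norm{\Delta_k}\lesssim u\norm{Y_{k-1}}^2$ for $k_*<k\le s$. Then
\[
 \big|w^T(Y_s-e^{A_0})v-H_1H_4\,y^TFx\big|\lesssim(\theta+1/H)\,\theta H'.
\]
\end{lemma}
\begin{proof}
Write $Z_k=e^{t_kA_0}$. We use the norm $|z|_*=\sup_{t\ge0}\norm{e^{tA_0}z}$ and the operator norm it induces. By~\eqref{eq:profile},
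\[
 \norm z\le|z|_*\le2H\norm z,\qquad |v|_*\le2H',\qquad |Z_k|_*\le1,
\]
and the two operator norms differ by a factor of at most $2H$. Let $\epsilon_k=|Y_k-Z_k|_*$. Then $\epsilon_{k_*}\lesssim\theta$ and $|\Delta_k|_*\lesssim\theta|Y_{k-1}|_*^2$. Hence $1+\epsilon_k\le(1+\epsilon_{k-1})^2(1+\theta')$ with $\theta'\lesssim\theta$. Since $m_{k_*}=\nu/2$, it follows that $|Y_k^j-Z_k^j|_*\lesssim\theta$ for all $k\ge k_*$ and $j\le m_k$. For these $k$ and $j$, we obtain
\[
 \norm{Y_k^j-Z_k^j}\lesssim\theta H,\qquad \norm{Y_k^jv}\lesssim H',
\]
and also $\norm{\Delta_k}\lesssim uH^2$ for $k>k_*$. Expanding the differences in~\eqref{eq:tele} gives
\[
 Y_s-e^{A_0}=\sum_{j<m_{k_*}}Y_{k_*}^jFZ_{k_*}^{m_{k_*}-1-j}
 +\sum_{k>k_*}\sum_{j<m_k}Y_k^j\Delta_kY_{k-1}^{2(m_k-1-j)},
\]
with at most $\nu$ terms in total. Multiply by $w^T$ and $v$. Replacing a left factor $Y_k^j$ by $Z_k^j$ changes the corresponding term by $\lesssim\theta H\cdot uH^2\cdot H'=\theta^2H'$. After this replacement, the term with $k=k_*$ and $j=1$ equals $H_1H_4\,y^TFx$. All other terms have $jt_k=0$ or $jt_k\ge4\tau$, so that $\norm{w^TZ_k^j}\le1$ by Lemma~\ref{lem:chain}(c). Each of them is $\lesssim uH^2H'=\theta H'/H$.
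\end{proof}

\subsection{Forcing the rounding error}

It remains to choose a basis in which $y^TFx$ cannot be small. As in Theorem~\ref{thm:four}, cancellation confines certain computed entries to a grid. We arrange that $y^TFx$ is a combination of four such entries with rationally independent coefficients.

\begin{lemma}\label{lem:force}
There are an orthogonal matrix $Q$ and a real floating point matrix $A$ with $\norm{QAQ^T-A_0}\lesssim u$ such that, for every run as in Theorem~\ref{thm:lower}(ii), the matrix $F=Q\hX_{k_*}Q^T-e^{2\tau A_0}$ satisfies
\[
 \norm F\lesssim uH^2,\qquad |y^TFx|\gtrsim uH^2.
\]
\end{lemma}
\begin{proof}
\emph{The basis.} Let $m=b\tau$, and write $e_j^{(2)}$ and $e_j^{(3)}$ for the basis vectors of $V_2$ and $V_3$. With $r=e_0^{(2)}$ and $r'=e_m^{(3)}$, we have
\[
 r^Te^{\tau A_0}=He^{-m}r^T+H_2f^T,\qquad e^{\tau A_0}r'=He^{-m}r'+H_2f',
\]
with unit vectors $f\in V_2$ and $f'\in V_3$ such that $f\perp r$ and $f'\perp r'$. Here $He^{-m}\le1$ and $H\gtrsim H_2\gtrsim H$. The vectors $y,r,f,r',f',x$ are orthonormal. We set
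\begin{align*}
 q_1&=\frac{y+\sqrt2\,r}{\sqrt3}, & q_3&=\frac{x+\sqrt3\,r'}2, & q_5&=\frac{f+f'}{\sqrt2},\\
 q_2&=\frac{r-\sqrt2\,y}{\sqrt3}, & q_4&=\frac{r'-\sqrt3\,x}2, & q_6&=\frac{f-f'}{\sqrt2},
\end{align*}
and complete these vectors to an orthogonal matrix $Q=[q_1,\dots,q_n]$ in which every further column lies in one of the spaces $V_1,\dots,V_4$.

\emph{The matrix.} Let $A_\zeta=A_0+\zeta e_m^{(2)}(e_0^{(3)})^T$ with $\zeta=p^{c_1}u$, where $c_1$ is chosen below. Let $A$ be obtained by rounding $Q^TA_\zeta Q$, and put $Y_k=Q\hX_kQ^T$. The exponentials of $tA_\zeta$ and $tA$ are bounded by $e^{\mu t}$ with $\mu=G\nu+1$. The numbers $\epsilon_k=e^{-\mu t_k}\norm{Y_k-e^{t_kA_\zeta}}$ satisfy $\epsilon_0\lesssim u$ and
\[
 1+\epsilon_k\le(1+\epsilon_{k-1})^2(1+2n^2u).
\]
Since $2^s\le p^{c_0}$, we obtain
\begin{equation}\label{eq:early}
 \norm{Y_k-e^{t_kA_\zeta}}\lesssim uH^{t_k/\tau},
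\end{equation}
with an implied exponent that does not depend on $c_1$. As $A_\zeta$ is block triangular,
\[
 r^Te^{2\tau A_\zeta}r'=\zeta H^2\int_0^{2\tau}\pi_m(b(2\tau-t))\,\pi_m(bt)\,\mathrm dt
 =\zeta H^2\,\frac{\pi_{2m+1}(2m)}b\gtrsim\zeta H^2.
\]
We can therefore fix $c_1$, depending on $c_0$ only, such that $|r^TY_{k_*}r'|\ge uH^2$. From now on, implied exponents may depend on $c_1$. By~\eqref{eq:dyson}, the bound~\eqref{eq:early} then also holds with $A_0$ in place of $A_\zeta$. Since $r^Te^{2\tau A_0}r'=0$, we arrive at
\begin{equation}\label{eq:threebounds}
 \norm{Y_{k_*-1}-e^{\tau A_0}}\lesssim uH,\qquad \norm F\lesssim uH^2,\qquad |r^TFr'|\ge uH^2.
\end{equation}

\emph{The products.} Let $i\in\{1,2\}$ and $j\in\{3,4\}$. We examine the computation of the $(i,j)$ entry of $\hX_{k_*}$. By~\eqref{eq:threebounds}, the entries of $\hX_{k_*-1}$ differ by $\lesssim uH$ from those of $M=Q^Te^{\tau A_0}Q$. Using $\norm{e^{\tau J_1}}\le H^{1/2}$ and $\norm{e^{\tau B_4}}\le e$, we find
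\[
 q_i^Te^{\tau A_0}=\beta_iH_2f^T+z_i^T,\qquad e^{\tau A_0}q_j=\beta_jH_2f'+z_j,
\]
where $\beta_i,\beta_j\ge1/2$. The vectors $z_i\in V_1\oplus V_2$ and $z_j\in V_3\oplus V_4$ are orthogonal to $f$ and $f'$ and have norm at most $4H^{1/2}$.

For $l\in\{5,6\}$, both $M_{il}$ and $M_{lj}$ have modulus at least $H_2/\sqrt8$. The two corresponding rounded products thus have modulus at least $H_2^2/10$, and we call them \emph{large}. Every other $q_l$ is orthogonal to $f$ and $f'$ and lies in $V_1\oplus V_2$ or in $V_3\oplus V_4$. Then one of $M_{il}$ and $M_{lj}$ vanishes, and the other has modulus at most $4H^{1/2}$. The corresponding rounded products are therefore $\lesssim uH^{3/2}$.

\emph{The sums.} Let $\lambda$ be the largest power of two not exceeding $uH_2^2/20$, so that $\lambda\gtrsim uH^2$. Consider the tree that describes the order of summation. The computed values of its maximal subtrees without a large product have moduli that add up to some $\xi\lesssim uH^{3/2}$. By (F3), a partial sum containing exactly one large product stays within $2\xi$ of that product. By (F1), it lies in $\lambda\Z$. At the node where the two large products meet, the result lies in $\lambda\Z$ by (F2). The remaining additions move it by at most $2\xi$.

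Since $q_i^Te^{2\tau A_0}q_j=0$, the computed entry equals $q_i^TFq_j$. Thus there are integers $a_{ij}$ with
\[
 |q_i^TFq_j-\lambda a_{ij}|\lesssim uH^{3/2},\qquad i\in\{1,2\},\ j\in\{3,4\}.
\]
The second bound in~\eqref{eq:threebounds} gives $|a_{ij}|\lesssim1$. The third shows that the $a_{ij}$ do not all vanish, because $r\in\operatorname{span}(q_1,q_2)$ and $r'\in\operatorname{span}(q_3,q_4)$. Hence
\[
 a=a_{13}-\sqrt3\,a_{14}-\sqrt2\,a_{23}+\sqrt6\,a_{24}
\]
is a nonzero algebraic integer in $\mathbb Q(\sqrt2,\sqrt3)$. The product of its four conjugates is a nonzero integer, and so $|a|\ge(7\max|a_{ij}|)^{-3}\gtrsim1$. Finally, $y=(q_1-\sqrt2\,q_2)/\sqrt3$ and $x=(q_3-\sqrt3\,q_4)/2$ give
\[
 \Big|y^TFx-\frac{\lambda a}{2\sqrt3}\Big|\lesssim uH^{3/2},
\]
which proves $|y^TFx|\gtrsim uH^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $A$ from Lemma~\ref{lem:force}. Its order and norm are $\OOM(p^6)$, and $QAQ^T$ lies within $c'/(2H)$ of $A_0$. Lemma~\ref{lem:wellcond} gives the bound on the spectral radius. It also gives $\norm{Qe^AQ^T-e^{A_0}}\lesssim uH'$, hence $1/2\le\norm{e^A}\le2$, and it gives (i). By Lemmas~\ref{lem:amplify} and~\ref{lem:force},
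\[
 |w^T(Q\hX_sQ^T-e^{A_0})v|\gtrsim\theta H'=uH^3H',
\]
which proves (ii).
\end{proof}

\subsection{A remark on triangular matrices}\label{sec:triangular}

A preliminary reduction to Schur form is a common remedy for inaccurate results~\cite{AlMohy2009}. It does not improve the exponent within the standard model of rounding errors, in which each operation may commit any relative error of size at most $u$. To see this, keep the notation of the last proof and let
\[
 S=I+yr^T+e_m^{(2)}(e_0^{(3)})^T+r'x^T,\qquad A=SA_0S^{-1}.
\]
Then $S^{-1}=2I-S$ and $\norm S\norm{S^{-1}}\le4$. The matrix $A$ is in real Schur form, and it satisfies Theorem~\ref{thm:lower}(i) by Lemma~\ref{lem:wellcond}.

Let $i$ and $j$ be the positions of the largest entries of $y$ and $x$, and let $l$ be the position of $e_m^{(2)}$. The matrix $X=e^{\tau A}$ has the entries
\[
 X_{il}=y_iH\pi_m(m),\qquad X_{lj}=-x_jH\pi_m(m).
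\]
Suppose that the product $X_{il}X_{lj}$ is computed with relative error $u$ and that all other operations are exact. The resulting error $F=uX_{il}X_{lj}e_ie_j^T$ satisfies $S^{-1}FS=F$, $\norm F\le uH^2$ and $|y^TFx|\gtrsim uH^2$. By Lemma~\ref{lem:amplify}, this single rounding error causes a final error $\gtrsim uH^3H'$. The diagonal and the first superdiagonal remain exact throughout, so recomputing them as in~\cite{AlMohy2009} has no effect.

\section{Stable scaling and squaring algorithms}

We now use the bounds of Section~\ref{sec:upper} to obtain algorithms with guaranteed accuracy.

\subsection{General matrices}

Algorithm~\ref{alg:stable} is the classical method with a particular choice of the precision. It requires $\OOM(p+s)$ matrix multiplications.

\begin{algorithm}[t]
\caption{Scaling and squaring with fivefold precision}\label{alg:stable}
\begin{algorithmic}[1]
\REQUIRE Matrix $A\in\C^{n\times n}$ with $\norm A\ge1$, tolerance $0<\delta<1$.
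\ENSURE Approximation $\hX_s\approx\exp(A)$.
\STATE Choose $s$ with $\norm A_F\le2^s\le4\norm A_F$
\STATE Use $p=\lceil5\log_2(1/\delta)+4\log_2n+\log_2(s+1)\rceil+p_0$ bits \hfill\COMMENT{$p_0$ a constant}
\STATE $\hX_0\leftarrow\sum_{j=0}^p(2^{-s}A)^j/j!$ by Horner's rule \hfill\COMMENT{$\OOM(pn^3)$}
\FOR{$k=1$ \TO $s$}
\STATE $\hX_k\leftarrow\hX_{k-1}^2$ \hfill\COMMENT{$\OOM(n^3)$}
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{corollary}\label{cor:five}
If $\omega_A(\delta)\le1$, then Algorithm~\ref{alg:stable} has error at most $\delta\le\omega_A(\delta)$.
\end{corollary}
\begin{proof}
Since $\norm{2^{-s}A}\le1$, the Taylor remainder is $\OOM(u)$ and $\norm{X_0}\ge1/e$. The Horner step $W\leftarrow I+2^{-s}AW/j$ commits an error $\OOM(n^2u)$, which the later steps multiply by at most $1/(j-1)!$. The run is therefore $\OOM(n^2u)$-accurate. Apply Theorem~\ref{thm:upper} with $\sigma=4\sqrt n$ and $K(A)\le1/\delta$. For a sufficiently large absolute constant $p_0$, the bound~\eqref{eq:upper} is at most $\delta$. The inequality $\delta\le\omega_A(\delta)$ follows from Lemma~\ref{lem:cond}.
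\end{proof}

In other words, the algorithm meets the guarantee of a method with backward error $\delta$ whenever that guarantee says anything at all. By Corollary~\ref{cor:lower}(b), the factor five cannot be reduced below four.

If $\omega_A(\delta)>1$, one can still ask for the exponential of a nearby matrix. We use the following result from~\cite{Banks2023}. Let $\norm B\le1$ and $0<\gamma<1/2$, and let $G$ have independent complex Gaussian entries of variance $1/n$. With probability $1-\OOM(1/n)$, we have $\norm G\le4$, and $B+\gamma G$ has an eigenvector basis with condition number at most $n^2/\gamma$.

\begin{corollary}
Let $\norm A\ge2$, $0<\delta<1/2$ and $\tilde A=A+\frac14\delta\norm AG$. With probability $1-\OOM(1/n)$, we have $\norm{\tilde A-A}\le\delta\norm A$, and Algorithm~\ref{alg:stable} with a suitable $p=\OOM(\log(n\norm A/\delta))$ computes $\exp(\tilde A)$ with relative error at most $\delta$.
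\end{corollary}
\begin{proof}
Take $\varepsilon=\delta/(4n^2)$. By the Bauer--Fike theorem, $\alpha_\varepsilon(\tilde A)$ exceeds the spectral abscissa by at most one, and so $e^{\alpha_\varepsilon(\tilde A)}\le e\norm{e^{\tilde A}}$. Apply Theorem~\ref{thm:pseudo} with $\Gamma=\OOM(n^{5/2}\norm A/\delta)$.
\end{proof}

\subsection{Toeplitz matrices}

The algorithms of~\cite{Kressner2018} represent $\hX_k$ by a low-rank factorization of its displacement $\nabla(\hX_k)=\hX_k-Z\hX_kZ^*$, where $Z$ is the lower shift matrix. After each squaring, small singular values of the displacement are discarded. By~\cite[Lemma~2.1]{Kressner2018},
\begin{equation}\label{eq:displacement}
 \tfrac12\norm{\nabla(X)}\le\norm X\le n\norm{\nabla(X)}.
\end{equation}

For a Toeplitz matrix $T$, it is natural to admit only structured perturbations. Let $K_c(T)\le K(T)$ be defined like $K(T)$, but with $E$ restricted to circulant matrices.

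\begin{corollary}
Let $T$ be a Toeplitz matrix, and let $2^s\le\sigma\norm T$ with $\sigma\ge1$. Then Theorem~\ref{thm:upper} holds with $K_c(T)$ in place of $K(T)$. Suppose, moreover, that $\norm{\Delta_0}\le\eta\norm{X_0}$, that the generators are squared exactly, and that each compression discards only singular values below $\eta/(2n)$ times the largest one. Then the error is at most
\[
 C(s+1)\,\sigma^3\,\eta\,K_c(T)^3,
\]
provided that this number does not exceed one.
\end{corollary}
\begin{proof}
Multiples of the identity are circulant, so $K_c(T)\ge1$. It suffices to show that the matrix $E$ in~\eqref{eq:abscissa} can be taken to be circulant. This is the argument by which Rump~\cite{Rump2006} identifies structured and unstructured pseudospectra. Let $\varrho=\sigma_{\min}(T-zI)\le\varepsilon$, and let $\Pi$ be the reversal matrix. Since $\Pi(T-zI)$ is complex symmetric, its Takagi factorization provides a unit vector $v$ with $(T-zI)v=\varrho\,\Pi\bar v$. The discrete Fourier transforms of $v$ and $\Pi\bar v$ have entries of equal modulus. Hence $\Pi\bar v=Uv$ for a unitary circulant $U$, and $z$ is an eigenvalue of $T-\varrho U$.

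For the second claim, \eqref{eq:displacement} gives
\[
 \norm{\Delta_k}\le n\cdot\frac{\eta}{2n}\norm{\nabla(\hX_{k-1}^2)}\le\eta\norm{\hX_{k-1}^2},
\]
so that Remark~\ref{rem:three} applies.
\end{proof}

No assumption on the spectrum or on the eigenvectors of $T$ is involved. The corollary concerns accuracy only and does not bound the length of the generators.

\section{Conclusions and future work}

We have determined the worst case accuracy of scaling and squaring. The method is not forward stable, and it can fail completely on a well conditioned problem. Its error is nevertheless controlled by the sensitivity of the exponential to finite perturbations, and the sharp exponent is four. A constant factor in the number of digits therefore restores the accuracy of a backward stable method.

Several questions remain. Our floating point lower bounds assume that products are rounded before they are added, so they do not cover fused multiply-add instructions. For triangular matrices, we have proved sharpness only in the standard model. The matrices of Theorem~\ref{thm:lower} are large, and we have made no attempt to find the smallest examples of complete failure in double precision. We also do not know whether the factor five in Corollary~\ref{cor:five} can be lowered to four.

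Finally, it would be useful to know whether the exponent four is attained by Toeplitz matrices, and to combine the present error bounds with pseudospectral bounds on the displacement ranks of the computed iterates.

\end{document}
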